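# The full $L_\infty$-algebra of a multisymplectization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vitagliano showed that the homogeneous part of the Rogers–Zambon $L_\infty$-algebra of a multisymplectization resolves the symmetry algebra of the underlying distribution. We determine the rest of the algebra. For every bracket-generating distribution of corank at least two, the whole algebra is quasi-isomorphic to a split extension of Vitagliano's algebra by an explicit abelian ideal of forms on the base. We find the exact hypothesis under which this holds for multicontact structures, and we classify the distributions for which the ideal is locally larger than a truncated de Rham complex. Under the same hypothesis a cooriented multicontact manifold is determined by its multisymplectization, which is false for contact manifolds.

## 1. Introduction

### 1.1 Setting

Let $C\subset TM$ be a smooth subbundle of positive rank and corank $n\ge1$, with annihilator $C^0$ and normal bundle $N=TM/C$. Its curvature is $R:\Lambda^2C\to N$, $R(u,v)=[u,v]\bmod C$. Put $D=\{c\in C:R(c,\cdot)=0\}$. We do not assume that $D$ has constant rank. The distribution $C$ is *multicontact* if $D=0$.

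Let $\mathfrak X_C$ be the Lie algebra of infinitesimal symmetries of $C$, and put
$$\mathfrak s=\mathfrak X_C/\Gamma(D)\subset\Gamma(N).$$
This is the Lie algebra $\Gamma_{\rm Ham}(N)$ of [V].

Assume that $C$ is cooriented, and choose a positive section $\Theta$ of $\Lambda^nC^0$. The *multisymplectization* $\pi:P\to M$ is the positive half of $\Lambda^nC^0$:
$$P=M\times\mathbb R_{>0},\qquad \theta=p\,\Theta,\qquad \omega=d\theta,\qquad \Delta=p\,\partial_p,\qquad \widetilde C=\ker\theta=\pi_*^{-1}C .$$
Coorientability is no restriction. The manifold $\Lambda^nC^0\setminus0$ used in [V] is the space $P$ of the coorientation double cover of $M$. Symmetries of $M$ itself then correspond to homogeneous forms that are odd under fibrewise multiplication by $-1$.

An $(n-1)$-form $\mu$ on $P$ is *Hamiltonian* if $d\mu=-i_Y\omega$ for some vector field $Y=Y_\mu$. By Rogers [R] and Zambon [Z], there is an $L_\infty$-algebra $\mathfrak g=\mathfrak g(P,\omega)$ with
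$$\mathfrak g_0=\{\text{Hamiltonian }(n-1)\text{-forms}\},\qquad \mathfrak g_i=\Omega^{n-1-i}(P)\quad(0<i<n).$$
Its differential is $d$. For $\ell\ge2$, the bracket $\lambda_\ell$ vanishes unless all arguments have degree $0$, and then
$$\lambda_\ell(\mu_1,\dots,\mu_\ell)=-(-1)^\ell\, i_{Y_{\mu_1}}\cdots i_{Y_{\mu_\ell}}\omega .$$
The form $\lambda_2(\mu_1,\mu_2)$ has Hamiltonian vector field $[Y_{\mu_1},Y_{\mu_2}]$.

A tensor $T$ has *weight* $w$ if $L_\Delta T=wT$. A form is *horizontal* if $i_\Delta$ kills it, and *basic* if it is pulled back from $M$. Let $\mathfrak g^\circ\subset\mathfrak g$ be the subcomplex of weight-one forms, and $\mathfrak b\subset\mathfrak g$ the subcomplex of basic forms.

### 1.2 Previously known results

- The main theorem of Vitagliano [V] assumes that $D$ has constant rank and $R\ne0$. It says that the weight-one forms (required in degree $0$ to have a projectable Hamiltonian vector field) form an $L_\infty$-subalgebra of $\mathfrak g$ that resolves $\mathfrak s$.
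- Das [Da] extended the construction to isotropic involutive subbundles of higher omni-Lie algebroids of line bundles. This covers arbitrary closed forms of weight one.
- De León, Izquierdo-López and Rivas [LIR] defined a graded Jacobi bracket on *conformal Hamiltonian forms* of all degrees, for an arbitrary $n$-form $\Theta$. They related it to the brackets on $P$ and to Vitagliano's algebra.

These constructions concern the weight-one part. For contact manifolds that part is very small, since every function on $P$ is Hamiltonian.

Descriptions of *all* Hamiltonian forms are known on the standard phase spaces of field theory; see Forger, Paufler and Römer [FPR], and Hélein and Kouneiher [HK]. The idea of sorting Hamiltonian forms by weight comes from [FPR]. I know of no such description for a general distribution.

Finally, Courte [C] showed that contact manifolds with symplectomorphic symplectizations need not be diffeomorphic.

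### 1.3 New results

Let $\operatorname{Lie}_x(C)\subset T_xM$ be spanned by the sections of $C$ and their iterated brackets. Consider the condition

> **(H)** $\dim\operatorname{Lie}_x(C)\ge\operatorname{rank}C+2$ for all $x$ in a dense subset of $M$.

Every bracket-generating distribution of corank at least two satisfies (H). Define
$$\mathcal L=\{\nu\in\Omega^{n-1}(P): i_v\nu=0\text{ whenever }\pi_*v\in\operatorname{Lie}(C)\},$$
and, for open $U\subset M$,
$$\mathcal T(U)=\{\beta\in\Omega^n(U): d\beta=0,\ \beta=f\Theta+L_c\Theta\text{ for some }f\in C^\infty(U),\ c\in\Gamma(C|_U)\}.$$
Neither space depends on the choice of $\Theta$. The *defect* of a form $\mu$ on $P$ is
$$\tau(\mu)=(L_\Delta-1)\,i_\Delta d\mu .$$

**Theorem A.** *Let $C$ be any cooriented distribution as above.*

*(a) The subcomplex $\mathfrak g^\circ$ is an $L_\infty$-subalgebra of $\mathfrak g$. Every $\mu\in\mathfrak g_0^\circ$ has a Hamiltonian vector field that projects to a symmetry $X_\mu$. The map $\mu\mapsto X_\mu\bmod C$ is a strict quasi-isomorphism $\mathfrak g^\circ\to\mathfrak s$.*

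*(b) We have $\mathfrak b_0=\{b\in\Omega^{n-1}(M):db\in\mathcal T(M)\}$. The inclusion $\mathfrak g^\circ\oplus\mathfrak b\hookrightarrow\mathfrak g$ is an isomorphism on $H_i$ for $i>0$, and the sequence*
$$0\to\mathfrak s\oplus H_0(\mathfrak b)\to H_0(\mathfrak g)\xrightarrow{\ \tau\ }\mathcal L$$
*is exact. If $C$ is multicontact, then $\tau$ is onto. Moreover, $\mathcal L=0$ if and only if (H) holds.*

*(c) If (H) holds, then $\mathfrak g^\circ\oplus\mathfrak b$ is an $L_\infty$-subalgebra whose inclusion into $\mathfrak g$ is a quasi-isomorphism. Brackets with two arguments in $\mathfrak b$ vanish, and in degree $0$*
$$\lambda_\ell(\mu_1,\dots,\mu_{\ell-1},b)=(-1)^\ell\, i_{X_{\mu_1}}\cdots i_{X_{\mu_{\ell-1}}}db\qquad(\ell\ge2).$$

Part (a) is Vitagliano's theorem without its hypotheses. It is easy and overlaps with [Da, LIR]. The new content is in (b) and (c). By (b), condition (H) is necessary as well as sufficient for the quasi-isomorphism when $C$ is multicontact.

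Next we determine when $\mathfrak b$ contributes more than de Rham cohomology. Say that $C$ has *pencil type* on a nonempty open set $U$ if $U\cong B\times I$, with $s$ the coordinate on the interval $I$, and
$$C^0=\langle\,\eta+s\,dt,\ \ du^2-q^2dt,\ \dots,\ du^n-q^ndt\,\rangle .$$
Here $t,u^a,q^a$ are functions on $B$, and $\eta$ is a $1$-form on $B$ with $\eta\wedge dt\wedge du^2\wedge\dots\wedge du^n$ nowhere zero.

Write $R^a\in\Lambda^2C_x^*$ for the components of $R_x$ in a basis of $N_x$. Define the linear subspace
$$K_x=\{c\in C_x:\ i_cR^a\wedge R^b=i_cR^b\wedge R^a\text{ for all }a,b\}\supset D_x .$$

**Theorem B.** *Suppose $R\neq0$ on a dense set. The following are equivalent.*

1. *For every open $U\subset M$, every Hamiltonian $(n-1)$-form on $\pi^{-1}(U)$ is the sum of a weight-one form and a closed form.*
2. *$C$ is nowhere of pencil type.*

*These conditions hold if $K=D$ on a dense set. When they hold, the whole algebra $\mathfrak g$ is formal:*
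$$\mathfrak g\ \simeq\ \mathfrak s\times\bigoplus_{j=0}^{n-1}H^j_{\rm dR}(M),$$
*where $H^j_{\rm dR}(M)$ is central and lies in degree $n-1-j$.*

In every rank $\ge4$ and corank $\ge2$, a generic curvature tensor has $K=0$ (Remark 9).

**Theorem C.** *Let $(M,C)$ and $(M',C')$ be cooriented multicontact manifolds, and suppose that $C$ satisfies (H). Every diffeomorphism $\Phi:P\to P'$ with $\Phi^*\omega'=\omega$ factors uniquely as*
$$\Phi=\widetilde\phi\circ\exp W .$$
*Here $\widetilde\phi$ is the natural lift of a coorientation-preserving isomorphism $\phi:(M,C)\to(M',C')$, and $W$ is a complete vector field with $i_W\omega\in\mathcal T(M)$.*

*In particular, $(P,\omega)$ determines $(M,C)$. If $C$ is nowhere of pencil type, then $\Phi=\widetilde\phi$. Without (H), reconstruction fails in every corank.*

For $0\le q<n$, call a $q$-form $\mu$ on $P$ *Hamiltonian* if $d\mu=i_Y\omega$ for a $k$-vector field $Y$, where $k=n-q$. Our convention is $i_{Y_1\wedge\dots\wedge Y_k}=i_{Y_k}\cdots i_{Y_1}$. Following [LIR], a $q$-form $\alpha$ on $M$ is *conformal Hamiltonian* if
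$$\alpha=-i_X\Theta,\qquad d\,i_X\Theta-(-1)^ki_Xd\Theta=i_V\Theta$$
for some $k$-vector field $X$ and $(k-1)$-vector field $V$ on $M$.

**Theorem D.** *Let $\Theta$ be any $n$-form on $M$, and let $\omega=d(p\Theta)$ on $P=M\times\mathbb R_{>0}$. Let $F_x\subset T_xM$ be spanned by the local vector fields annihilating $\Theta$ and their pairwise brackets. Suppose $\operatorname{codim}F_x<q<n$ on a dense set. Then the Hamiltonian $q$-forms on $P$ are exactly the forms*
$$p\,\alpha+b+d\kappa,$$
*where $\alpha$ is conformal Hamiltonian and $b$ is basic and Hamiltonian. The form $\alpha$ is unique. The strict lower bound on $q$ is optimal.*

Thus, if $C+[C,C]=TM$, the graded Jacobi algebra of [LIR] accounts for all Hamiltonian forms of positive degree, modulo basic and exact ones.

**Corollary E.** *Let $C$ be the Cartan distribution on $J^k(\mathbb R^m,\mathbb R^r)$, where $k,m,r\ge1$ and $(k,r)\ne(1,1)$. Then $\mathfrak g$ is formal if and only if $m\ge2$. In that case $\mathfrak g\simeq\mathfrak X_C\times\mathbb R$, with $\mathbb R$ in degree $n-1$.*

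## 2. The defect

In this section $\Theta$ is an arbitrary $n$-form. We regard tensors on $M$ as $p$-independent tensors on $P$. For every multivector field $Y$,
$$i_\Delta\theta=0,\qquad i_\Delta\omega=\theta,\qquad (L_\Delta-1)\,i_Y\omega=i_{L_\Delta Y}\,\omega .\tag{1}$$
If vector fields $u,v$ satisfy $i_u\sigma=i_v\sigma=0$, then Cartan's formulas give
$$i_ui_v\,d\sigma=i_uL_v\sigma=i_{[u,v]}\sigma .\tag{2}$$
A closed horizontal form is basic, because the fibres of $\pi$ are connected.

**Lemma 1.** *Let $u,v$ be local vector fields on $P$ with $i_u\theta=i_v\theta=0$.*

*(i) If $\gamma=i_Y\omega$ for a multivector field $Y$, then $i_ui_\Delta\gamma=0$ and $i_ui_v\gamma=i_{[u,v]}i_\Delta\gamma$.*

*(ii) If $\mu$ is Hamiltonian, of any degree, then $i_u\tau(\mu)=0$ and $i_{[u,v]}\tau(\mu)=0$.*

*Proof.* (i) Both identities hold for $\gamma=\omega$, by (1) and (2). A product of two contractions with vector fields commutes with $i_Y$, so they hold for $i_Y\omega$.

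(ii) Put $\sigma=i_\Delta d\mu$ and
$$\gamma=(L_\Delta-1)d\mu=d\sigma-d\mu,$$
so that $\tau(\mu)=i_\Delta\gamma$. Applying (i) to $d\mu$ gives $i_u\sigma=i_v\sigma=0$ and $i_ui_vd\mu=i_{[u,v]}\sigma$. By (2), also $i_ui_vd\sigma=i_{[u,v]}\sigma$. Hence $i_ui_v\gamma=0$.

By (1), $\gamma$ is itself a contraction of $\omega$. Applying (i) to $\gamma$ gives $i_u\tau(\mu)=0$ and $i_{[u,v]}\tau(\mu)=i_ui_v\gamma=0$. ∎

**Lemma 2.** *The defect vanishes on weight-one forms, on basic forms and on closed forms. Conversely, if $\tau(\mu)=0$, then $\mu=p\alpha+b+d\kappa$ for some forms $\alpha,b$ on $M$, and necessarily $p\alpha=i_\Delta d\mu$. If $\mu$ is Hamiltonian, so are $p\alpha$ and $b$.*

*Proof.* The first claim is immediate. Suppose $\tau(\mu)=0$. Then $\sigma=i_\Delta d\mu$ is horizontal of weight one, so $\sigma=p\alpha$ and $i_\Delta d\sigma=\sigma$. Thus $d(\mu-\sigma)$ is horizontal, and hence basic.

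Let $b$ be the pullback of $\mu-\sigma$ to $\{p=1\}=M$. Then $\mu-\sigma-b$ is closed and pulls back to zero on a deformation retract of $P$. It is therefore exact (and zero in degree $0$). Applying $i_\Delta d$ to any such decomposition recovers $p\alpha$.

If $d\mu=i_Y\omega$, then $d\sigma=L_\Delta d\mu=i_{Y+L_\Delta Y}\omega$. So $\sigma$ is Hamiltonian, and hence so is $b$. ∎

**Lemma 3.** *If $i_Y\omega$ has weight $w$, then $i_Y\omega=i_{Y'}\omega$ for some $Y'$ of weight $w-1$.*

*Proof.* Let $Y'$ be the field of weight $w-1$ that agrees with $Y$ at the points of $\{p=1\}$. The two contractions have weight $w$ and agree at those points, so they agree everywhere. ∎

**Proof of Theorem D.** Let $\mu$ be a Hamiltonian $q$-form. By Lemma 1, the horizontal $q$-form $\tau(\mu)$ is annihilated by $F_x$. It therefore vanishes wherever $\operatorname{codim}F_x<q$, and hence everywhere. Lemma 2 gives the decomposition and the uniqueness of $\alpha$.

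It remains to show that $p\alpha$ is Hamiltonian exactly when $\alpha$ is conformal Hamiltonian. By Lemma 3 we need only consider $k$-vector fields of weight zero. These can be written $Y=(-1)^{k+1}X-\Delta\wedge V$, with $X,V$ on $M$, and
$$i_Y\omega=-dp\wedge i_X\Theta-p\big((-1)^ki_Xd\Theta+i_V\Theta\big).$$
Equating this with $dp\wedge\alpha+p\,d\alpha$ gives precisely the two equations defining a conformal Hamiltonian form.

For optimality, take a multicontact manifold $(M_0,C_0)$ of corank $k$ with $C_0+[C_0,C_0]=TM_0$. On $M=M_0\times\mathbb R^q$ put $\Theta=\Theta_0\wedge dy$, where $dy=dy^1\wedge\dots\wedge dy^q$. Then $\operatorname{codim}F=q$ and $\omega=\omega_0\wedge dy$.

The map $v\mapsto i_v\omega_0$ is injective (see the start of §3). By transposition, every $1$-form on $P_0$ is a contraction of $\omega_0$ with a $k$-vector field. Hence $p^2dy$ is Hamiltonian, but its defect is $2p^2dy\ne0$. ∎

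## 3. Proof of Theorem A

From now on $\Theta$ is decomposable with kernel $C$.

If $D=0$, then $\omega$ is nondegenerate [V]. Indeed, $i_w\omega=0$ implies $i_w\theta=0$, so $w\in\widetilde C$. By (2), $\pi_*w\in D=0$. Thus $w$ is a multiple of $\Delta$, and $i_\Delta\omega=\theta\neq0$ forces $w=0$.

Lemma 1 controls only first brackets. For $(n-1)$-forms we can control all iterated brackets.

**Proposition 4.** *For every $\mu\in\mathfrak g_0$ we have $\tau(\mu)\in\mathcal L$.*

*Proof.* There is nothing to prove for $n=1$, so let $n\ge2$. Put $W=[\Delta,Y_\mu]$. By (1), $i_W\omega=-d(L_\Delta\mu-\mu)$. Hence
$$L_W\omega=0,\qquad \tau(\mu)=i_W\theta .$$
We must show that $i_X\tau(\mu)=0$ for every iterated bracket $X$ of sections of $C$. By continuity it suffices to work on an open set $O\subset P$ such that $\tau(\mu)$ is nowhere zero on $O$, and $R$ is either identically zero or nowhere zero on $\pi(O)$. In the first case $\operatorname{Lie}(C)=C$ there, and we are done.

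In the second case put
$$E=\ker\tau(\mu)=\widetilde C\oplus\mathbb RW .$$
Lemma 1 gives $[\widetilde C,\widetilde C]\subset E$. Since $R\ne0$, the distribution $F=C+[C,C]$ has rank $\operatorname{rank}C+1$ on $\pi(O)$, and $E=\pi_*^{-1}F$.

Write locally $\Theta=\vartheta^1\wedge\dots\wedge\vartheta^n$ with $F^0=\langle\vartheta^2,\dots,\vartheta^n\rangle$. Then $d\vartheta^1|_C\ne0$, while $d\vartheta^a\equiv0$ modulo $C^0$ for $a\ge2$. Consequently, for some $1$-form $\rho$ on $M$,
$$\omega=\varpi\wedge\vartheta^2\wedge\dots\wedge\vartheta^n,\qquad \varpi=(dp+p\rho)\wedge\vartheta^1+p\,d\vartheta^1 .$$
The form $i_\Delta(\varpi\wedge\varpi)=2p^2\vartheta^1\wedge d\vartheta^1$ has nonzero restriction to $E$. So $\varpi|_E$ has nonzero square, and is not divisible by any nonzero covector.

For a covector $\xi$, the equation $\xi\wedge\omega=0$ is equivalent to $\xi|_E\wedge\varpi|_E=0$, and hence to $\xi|_E=0$. Thus
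$$E^0=\{\xi:\xi\wedge\omega=0\}.$$
Since $L_W\omega=0$, it follows that $[W,E]\subset E$. Together with $[\widetilde C,\widetilde C]\subset E$, this shows that $E=\widetilde C\oplus\mathbb RW$ is involutive. So $E$ contains all iterated brackets of sections of $C$. ∎

**Lemma 5.** *We have $\mathcal L=0$ if and only if (H) holds. If $D=0$, then $\mathcal L\subset\mathfrak g_0$ and $\tau(\mathcal L)=\mathcal L$.*

*Proof.* An $(n-1)$-form annihilated by a subspace of codimension at most $n-2$ is zero. So (H) implies $\mathcal L=0$.

If (H) fails, then on some nonempty open set $\operatorname{Lie}(C)$ is a subbundle of corank at least $n-1$. A wedge product of $n-1$ independent local sections of its annihilator, times a bump function, is a nonzero element of $\mathcal L$.

Now let $D=0$ and $\nu\in\mathcal L$. The image of $v\mapsto i_v\omega$ is a subbundle of $\Lambda^nT^*P$. So it suffices to show that $d\nu$ lies in it on a dense set. This is clear on the interior of $\{\nu=0\}$.

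Near a point where $\nu\ne0$, the corank of $\operatorname{Lie}(C)$ is at least $n-1$. It equals $n-1$, because $R\ne0$. By Frobenius' theorem we can write locally
$$\Theta=\vartheta\wedge du,\qquad \nu=f\,du,\qquad \omega=d(p\vartheta)\wedge du,$$
where $du=du^2\wedge\dots\wedge du^n$. Since $\omega$ is nondegenerate, $d(p\vartheta)$ is nondegenerate on $E=\bigcap_a\ker du^a\subset TP$. Choose $w\in E$ with $i_wd(p\vartheta)|_E=df|_E$. Then $d\nu=i_w\omega$. Hence $\mathcal L\subset\mathfrak g_0$.

Finally, $\nu$ is a $p$-dependent form on $M$, and $\tau(\nu)=p^2\partial_p^2\nu$. The conditions defining $\mathcal L$ are linear and independent of $p$. So we can solve $\tau(\nu')=\nu$ within $\mathcal L$ by integrating $p^{-2}\nu$ twice from $p=1$. ∎

**Proof of Theorem A.** (a) By Lemma 3, each $\mu\in\mathfrak g^\circ_0$ has a Hamiltonian vector field of weight zero, $Y=X+g\Delta$, with $X$ and $g$ defined on $M$. Contraction with such fields preserves weights, so $\mathfrak g^\circ$ is a subalgebra.

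From $L_Y\omega=0$ and $[Y,\Delta]=0$ we get $L_Y\theta=0$, that is, $L_X\Theta=-g\Theta$. Thus $X\in\mathfrak X_C$. Moreover
$$i_\Delta d\mu=p\,i_X\Theta,$$
so $\varepsilon(\mu)=X\bmod C$ is well defined.

Conversely, any $X\in\mathfrak X_C$ satisfies $L_X\Theta=-g\Theta$ for some $g$. Then $X+g\Delta$ is a Hamiltonian vector field for $p\,i_X\Theta$. So $\varepsilon$ maps onto $\mathfrak s$.

On weight-one forms we have $di_\Delta+i_\Delta d=\mathrm{id}$. Therefore $H_i(\mathfrak g^\circ)=0$ for $i>0$, and $\ker\varepsilon=d\mathfrak g_1^\circ$. Extend $\varepsilon$ by zero in positive degrees. It carries $\lambda_2$ to the bracket of $\mathfrak s$, and kills the higher brackets for degree reasons. Hence it is a strict quasi-isomorphism.

(b) By Lemma 3, a basic Hamiltonian form has a Hamiltonian vector field of weight $-1$. Such a field is $W=p^{-1}(c+f\Delta)$, with $c$ and $f$ defined on $M$, and
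$$i_W\omega=f\Theta+i_cd\Theta-p^{-1}dp\wedge i_c\Theta .\tag{3}$$
This is basic exactly when $c\in\Gamma(C)$, and then it equals $f\Theta+L_c\Theta$. This proves the description of $\mathfrak b_0$.

For $i>0$, the map on $H_i$ is the isomorphism $\pi^*:H^{n-1-i}(M)\to H^{n-1-i}(P)$.

Suppose that $\mu+b$ is exact, with $\mu\in\mathfrak g_0^\circ$ and $b\in\mathfrak b_0$. Applying $i_\Delta d$ gives $i_\Delta d\mu=0$, so $\mu=di_\Delta\mu$. Then $b$ is exact on $P$, and hence on $M$. This proves injectivity in degree $0$.

Exactness at $H_0(\mathfrak g)$ follows from Proposition 4 and Lemma 2. The remaining claims are Lemma 5.

(c) Under (H), the inclusion is a quasi-isomorphism by (b). Let $b,b'\in\mathfrak b_0$ have Hamiltonian vector fields $W=p^{-1}(c+f\Delta)$ and $W'$. The form
$$\nu=\lambda_2(b,b')=-i_Wi_{W'}\omega=p^{-1}i_c\,db'$$
is Hamiltonian, horizontal and of weight $-1$. So $2\nu=\tau(\nu)\in\mathcal L=0$. Thus $i_Wi_{W'}\omega=0$, and every bracket with two arguments in $\mathfrak b$ vanishes.

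The formula for the mixed brackets follows from $i_W\omega=-db$. It shows that their values are basic, so $\mathfrak g^\circ\oplus\mathfrak b$ is a subalgebra. ∎

## 4. Proof of Theorem B

**Lemma 6.** *(i) If $c\in\Gamma(C)$ and $\beta=f\Theta+L_c\Theta$ is closed, then $c_x\in K_x$ for all $x$.*

*(ii) If $c\in K_x\setminus D_x$, then $R(c,\cdot)=\alpha\otimes e$ for some nonzero $\alpha\in C_x^*$ and $e\in N_x$. Moreover $R(\ker\alpha,\ker\alpha)\subset\mathbb Re$.*

*Proof.* (i) Write $\Theta=\vartheta^1\wedge\dots\wedge\vartheta^n$, and choose vector fields $e_a$ with $\vartheta^a(e_b)=\delta^a_b$. Put
$$\Theta_a=i_{e_a}\Theta,\qquad \Theta_{ba}=i_{e_b}\Theta_a,\qquad \alpha^a=i_cd\vartheta^a .$$
Then
$$\beta=f\Theta+\sum_a\alpha^a\wedge\Theta_a,\qquad d\Theta=\sum_ad\vartheta^a\wedge\Theta_a,\qquad d\Theta_a=\sum_bd\vartheta^b\wedge\Theta_{ba}.$$
Wedge the equation $d\beta=0$ with $\vartheta^a\wedge\vartheta^b$, where $a\ne b$. Only the terms containing $\Theta_{ab}=-\Theta_{ba}$ survive, and we obtain
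$$(\alpha^a\wedge d\vartheta^b-\alpha^b\wedge d\vartheta^a)\wedge\Theta=0 .$$
Since $d\vartheta^a|_C=-R^a$, this says that $c_x\in K_x$.

(ii) Contracting the equations defining $K_x$ with $c$ gives $i_cR^a\wedge i_cR^b=0$. So $R(c,\cdot)$ has rank one, and we can write it as $\alpha\otimes e$. In a basis of $N_x$ starting with $e$, the equations with $a=1$ read $\alpha\wedge R^b=0$ for $b\ge2$. Hence these $R^b$ vanish on $\ker\alpha$. ∎

**Proposition 7.** *(i) If $C$ has pencil type on $U$, then $dt\wedge du^2\wedge\dots\wedge du^n\in\mathcal T(U)$, and $K\ne D$ at every point of $U$.*

*(ii) If $R\ne0$ on a dense set and $\mathcal T(U)\ne0$, then $C$ has pencil type on some open subset of $U$.*

*Proof.* (i) Take $\Theta$ to be the wedge product of the generators in the normal form. Then $\partial_s\in\Gamma(C)$, and $L_{\partial_s}\Theta=dt\wedge du^2\wedge\dots\wedge du^n$ is closed. By Lemma 6, $\partial_s\in K$. Since $L_{\partial_s}(\eta+s\,dt)=dt\notin C^0$, we have $\partial_s\notin D$.

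(ii) Let $0\ne\beta=f\Theta+L_c\Theta\in\mathcal T(U)$. We shrink $U$ freely. First arrange that $\beta$ and $R$ are nowhere zero. If $c$ were a section of $D$, then $\beta$ would be a closed nonvanishing multiple of $\Theta$, and (2) would give $R=0$. So we may also assume that $c$ is nowhere in $D$.

By Lemma 6, the bundle map $C^0\to C^*$, $\vartheta\mapsto(L_c\vartheta)|_C$, has rank one. Let $J$ be its kernel, so that $L_cJ\subset C^0$. Write $\Theta=\vartheta^1\wedge\dots\wedge\vartheta^n$ with $\vartheta^2,\dots,\vartheta^n$ spanning $J$. Then, for some function $g$,
$$\beta=\zeta\wedge\vartheta^2\wedge\dots\wedge\vartheta^n,\qquad \zeta=L_c\vartheta^1+g\vartheta^1,$$
and we have $\zeta\notin C^0$ and $\zeta(c)=0$.

Since $\beta$ is closed, the Pfaffian system $\langle\zeta\rangle\oplus J$ is integrable. It is spanned by the differentials of functions $t,u^2,\dots,u^n$, which we label so that $dt\notin J$. Then $dt\notin C^0$ and $c(t)=c(u^a)=0$. Also $J$ is spanned by forms
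$$\chi^a=du^a-q^adt,\qquad 2\le a\le n .$$
The form $L_c\chi^a=-c(q^a)\,dt$ lies in $C^0$. Therefore $c(q^a)=0$ and $L_c\chi^a=0$.

Write $\zeta=h\,dt+\sum h_a\chi^a$, where $h$ is nowhere zero. In a flow box for $c$, solve the ordinary differential equations
$$c(y)=gy\quad(y>0),\qquad c(y_a)=-yh_a,\qquad c(s)=yh .$$
Then the form
$$\eta=y\,\vartheta^1+\sum_a y_a\chi^a-s\,dt$$
satisfies $i_c\eta=0$ and $L_c\eta=0$. So $\eta,t,u^a,q^a$ all descend to the local space $B$ of trajectories of $c$. Since $c(s)\ne0$, the function $s$ is a coordinate along the trajectories.

The forms $\eta+s\,dt,\chi^2,\dots,\chi^n$ are a frame of $C^0$. Since $dt\notin C^0$, the product $\eta\wedge dt\wedge du^2\wedge\dots\wedge du^n$ is nowhere zero. This is the required normal form. ∎

**Lemma 8.** *If $R\ne0$ on a dense set and (H) fails, then $\mathcal T(U)\ne0$ for some open $U$.*

*Proof.* On some open set, $\operatorname{Lie}(C)$ is an involutive subbundle of corank $n-1$, and $D\neq C$ has constant rank. Then $D$ is involutive. Write locally $\Theta=\vartheta\wedge du$, with $du=du^2\wedge\dots\wedge du^n$.

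Choose a function $t$ with $dt|_D=0$ and $dt|_C\ne0$. Since $D=\ker(d\vartheta|_C)$, there is $c\in\Gamma(C)$ with $(i_cd\vartheta)|_C=dt|_C$. Then $L_c\Theta$ differs from the nonzero closed form $dt\wedge du$ by a multiple of $\Theta$. ∎

**Proof of Theorem B.** Suppose $C$ has pencil type on $U$. By Proposition 7(i), the form $t\,du^2\wedge\dots\wedge du^n$ is Hamiltonian on $\pi^{-1}(U)$. Its differential is nonzero and has weight zero, so condition 1 fails.

Suppose $C$ is nowhere of pencil type. By Proposition 7(ii), $\mathcal T(U)=0$ for all $U$. By Lemma 8, (H) holds. Theorem A, applied to $U$, now gives condition 1.

In this case $\mathfrak b_0$ consists of the closed $(n-1)$-forms on $M$, and the mixed brackets in Theorem A(c) vanish. So $\mathfrak g$ is quasi-isomorphic to the direct product $\mathfrak g^\circ\times\mathfrak b$. The first factor is quasi-isomorphic to $\mathfrak s$. The second is a complex with no brackets, so it is quasi-isomorphic to its homology $\bigoplus_{j<n}H^j_{\rm dR}(M)$.

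Finally, if $K=D$ on a dense set, then condition 2 holds by Proposition 7(i). ∎

**Remark 9.** By Lemma 6(ii), $K=D$ whenever no map $R(c,\cdot)$ has rank one. This covers all fat distributions of corank at least two, including complex and quaternionic contact structures.

The condition $K=0$ is Zariski open in $R$. It is nonempty in each rank $\ge4$ and corank $\ge2$. To see this, take $R^1,R^2$ whose restrictions to a $4$-plane are the real and imaginary parts of a complex symplectic form. Extend them so that $R^1$ has maximal rank and $R^2$ does not annihilate any nonzero vector of $\ker R^1$. Then $D=0$, and every nonzero combination of $R^1$ and $R^2$ has rank at least four. If $K\ne0$, Lemma 6(ii) would give such a combination vanishing on a hyperplane, and hence of rank at most two.

## 5. Proof of Theorem C

Let $\theta_1,\Delta_1,\widetilde C_1$ be the pullbacks by $\Phi$ of the tautological form of $P'$, its Euler field and its kernel. Then $\theta_1$ is decomposable and nowhere zero, $d\theta_1=\omega$, and $i_{\Delta_1}\omega=\theta_1$.

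**Step 1: $i_\Delta\theta_1=0$.** Put $\sigma=i_\Delta\theta_1=-i_{\Delta_1}\theta$, and suppose $\sigma$ is nowhere zero on a nonempty open set $O$. On $O$,
$$E:=\ker\sigma=\widetilde C\oplus\mathbb R\Delta_1=\widetilde C_1\oplus\mathbb R\Delta .$$
Any two sections $u,v$ of $\widetilde C$ are pointwise linearly dependent modulo $\widetilde C_1$, so $i_ui_v\theta_1=0$. Lemma 1(i), applied to $\theta_1=i_{\Delta_1}\omega$, gives $i_{[u,v]}\sigma=0$. Thus $[\widetilde C,\widetilde C]\subset E$. By symmetry, $[\widetilde C_1,\widetilde C_1]\subset E$.

Since $D=0$, the curvature $R$ is nowhere zero. So $E=\widetilde C+[\widetilde C,\widetilde C]$. The field $\Delta$ preserves $\widetilde C$, hence it preserves $E$. Therefore $E=\widetilde C_1\oplus\mathbb R\Delta$ is involutive. Then $\dim\operatorname{Lie}(C)=\operatorname{rank}C+1$ on the open set $\pi(O)$, contradicting (H).

**Step 2: $W=\Delta_1-\Delta$ is complete.** The form $\beta=i_W\omega=\theta_1-\theta$ is closed, and it is horizontal by Step 1. So it is basic. By Lemma 3 and (3), $\beta\in\mathcal T(M)$. By (1), $i_{[\Delta,W]}\omega=-\beta$, so nondegeneracy gives
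$$[\Delta,W]=-W .$$

The flows $\varphi_t$ of $\Delta$ and $\psi_t$ of $\Delta_1$ are complete. The isotopy $\varphi_{-t}\circ\psi_t$ is generated by the time-dependent field
$$\varphi_t^*(\Delta_1-\Delta)=e^{-t}W .$$
Substitute $s=1-e^{-t}$. This shows that the integral curve of $W$ through any point exists for all $s\in(-\infty,1)$. The interval does not depend on the point, so $W$ is complete.

**Step 3: factorization.** We have $i_W\theta=-i_\Delta\beta=0$. Hence $L_W\theta=\beta$ and $L_W\beta=d\,i_Wi_W\omega=0$, and so
$$(\exp W)^*\theta=\theta+\beta=\theta_1 .$$
Thus $\Psi=\Phi\circ\exp(-W)$ identifies the tautological forms of $P$ and $P'$. By nondegeneracy it also identifies the Euler fields. So $\Psi(x,p)=(\phi(x),h(x)p)$, where $\phi$ is a diffeomorphism, $h>0$ and $h\,\phi^*\Theta'=\Theta$. This says that $\phi$ is an isomorphism of cooriented distributions and $\Psi=\widetilde\phi$.

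In any such factorization, the same computation gives $i_W\omega=\Phi^*\theta'-\theta$. This proves uniqueness. If $C$ is nowhere of pencil type, then $\mathcal T(M)=0$ by Proposition 7, and so $W=0$.

**Step 4: (H) cannot be dropped.** Courte [C] constructed closed, connected, cooriented contact manifolds $(M_0,\xi_0)$ and $(M_1,\xi_1)$ that are not diffeomorphic but have symplectomorphic symplectizations $(P_i,\omega_i)$.

On $M_i\times\mathbb R^{n-1}$, the distribution $\xi_i\oplus0$ is multicontact of corank $n$. The two multisymplectizations
$$(P_i\times\mathbb R^{n-1},\ \omega_i\wedge dy^1\wedge\dots\wedge dy^{n-1})$$
are isomorphic. An isomorphism of the distributions would map a leaf $M_0\times\{y\}$ of $\operatorname{Lie}(\xi_0\oplus0)$ diffeomorphically onto a leaf $M_1\times\{y'\}$, which is impossible. ∎

## 6. Proof of Corollary E

The jet space $M=J^k(\mathbb R^m,\mathbb R^r)$ is contractible. Its Cartan distribution is multicontact [V], and $n\ge2$ because $(k,r)\ne(1,1)$.

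**The case $m\ge2$.** Jet coordinates give $C_x=A\oplus S$. Here $A\cong\mathbb R^m$ is spanned by the truncated total derivatives, and $S=S^kA^*\otimes\mathbb R^r$. The curvature vanishes on $A$ and on $S$, and
$$R(a,\varphi)=-\partial_a\varphi\in N_1:=S^{k-1}A^*\otimes\mathbb R^r .$$
For $0\ne a\in A$, the map $R(a,\cdot):S\to N_1$ is onto. Our assumptions give $\dim N_1\ge2$.

Suppose $0\ne c\in K_x$, and take $\alpha,e$ as in Lemma 6(ii). Since $R(c,\cdot)$ has rank one, the $A$-component of $c$ vanishes. Hence $S\subset\ker\alpha$. Since $m\ge2$, $\ker\alpha$ also contains a nonzero $a\in A$. So
$$N_1\subset R(\ker\alpha,\ker\alpha)\subset\mathbb Re,$$
a contradiction. Therefore $K=0$, and Theorem B applies.

**The case $m=1$.** Now $n=kr$, and the jet coordinates are $x$ and $u^a_j$ with $0\le j\le k$. For $j<k$, replace $u_j^a$ by
$$z^a_j=\sum_{i=0}^{k-1-j}\frac{(-x)^i}{i!}\,u^a_{j+i}.$$
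The corresponding triangular combinations of the Cartan forms $du^a_j-u^a_{j+1}dx$ are
$$dz^a_j-\frac{(-x)^{k-1-j}}{(k-1-j)!}\,u^a_k\,dx .$$
Take $\Theta$ to be their wedge product, and let $dz$ be the wedge product of the $dz^a_j$ in the same order.

Since $dx\wedge dx=0$, the form $\Theta-dz$ is linear in the variables $u^a_k$. So the field $c=-\sum_au^a_k\,\partial/\partial u^a_k\in\Gamma(C)$ satisfies $\Theta+L_c\Theta=dz$. By (3), the field $W=p^{-1}(c+\Delta)$ satisfies $i_W\omega=dz$.

The coordinate fields $Z_1,\dots,Z_n$ of the $z^a_j$ preserve $\theta$ and commute with $W$. Thus $W,Z_1,\dots,Z_n$ span an abelian Lie algebra $\mathfrak a$ of Hamiltonian vector fields, and
$$\omega(W,Z_1,\dots,Z_n)=1 .\tag{4}$$

We now use the obstruction argument familiar from homotopy moment maps [CFRZ]. Since $P$ is contractible, $n\ge2$ and $\omega$ is nondegenerate, $H_0(\mathfrak g)$ is the Lie algebra of Hamiltonian vector fields.

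Suppose $\mathfrak g$ is formal. Then there is an $L_\infty$-morphism from the graded Lie algebra $H(\mathfrak g)$ to $\mathfrak g$ that induces the identity on homology. Restrict it to $\mathfrak a$, obtaining components $f_j:\Lambda^j\mathfrak a\to\mathfrak g_{j-1}$. In the morphism equation of arity $n+1$:

- the terms involving the bracket of $\mathfrak a$ vanish;
- $f_{n+1}=0$, because $\mathfrak g_n=0$;
- every $\lambda_\ell$ with $\ell\ge2$ vanishes if one argument is a value of some $f_j$ with $j\ge2$.

What remains is
$$\lambda_{n+1}(f_1W,f_1Z_1,\dots,f_1Z_n)=0 .$$
By (4), the left side is $\pm1$. So $\mathfrak g$ is not formal. ∎
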